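\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title[Universality of Mott's law]{Universality of Mott's law for the Miller--Abrahams random resistor network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Mott's law for the critical conductance and the effective conductivity of the Miller--Abrahams resistor network on a correlated point process in $\R^d$, $d\geq2$, with the same constant in the exponent as in the Poisson case. For a stationary process of finite positive density, the only assumption is that positive correlations at scale $r$ are bounded by a nonincreasing function $\phi$ with $\int_1^\infty\phi(r)\,dr/r<\infty$. This condition is optimal: for every rate that violates it, we construct an ergodic process that is an insulator at all temperatures.
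\end{abstract}

\maketitle

\section{Introduction}

In a strongly disordered solid at low temperature, electrons move by phonon--assisted jumps between localized states. Mott \cite{Mott} predicted that the resulting conductivity is a stretched exponential of the inverse temperature $\beta$. A standard model for this phenomenon is the resistor network of Miller and Abrahams \cite{MA,AHL} (MA network).

The nodes of the network form a simple point process $\xi\subset\R^d$, $d\geq2$. Given $\xi$, they carry i.i.d.\ energy marks $E_x$ with law $\nu$. We assume that, for some $\alpha\geq0$, $C_0>0$ and $q\in[0,1]$,
\begin{equation}\label{nu}
\lim_{t\downarrow0}\frac{\nu([0,t])}{(t/C_0)^{\alpha+1}}=q,\qquad
\lim_{t\downarrow0}\frac{\nu([-t,0))}{(t/C_0)^{\alpha+1}}=1-q .
\end{equation}
The usual choice, a density proportional to $|E|^\alpha$ on $[-C_0,C_0]$, has $q=1/2$. In suitable units, the conductance between nodes $x\neq y$ is
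\[
c_{x,y}=\exp\{-|x-y|-\beta(|E_x|+|E_y|+|E_x-E_y|)\}.
\]

Two quantities describe transport. Let $\cG_{\zeta,\beta}$ be the graph on $\xi$ formed by the pairs with $c_{x,y}\geq e^{-\zeta}$. The \emph{critical conductance} $c_c(\beta)$ is the supremum of the values $e^{-\zeta}$ for which $\cG_{\zeta,\beta}$ percolates, i.e.\ has an unbounded cluster ($\sup\emptyset=0$). Next, set $\Lambda_\ell=(-\ell/2,\ell/2)^d$, $S_\ell=\R\times(-\ell/2,\ell/2)^{d-1}$ and, as in \cite{F2,F3},
\begin{equation}\label{dir}
\sigma_\ell(\beta)=\inf_V\sum_{\{x,y\}}c_{x,y}\,(V(x)-V(y))^2 .
\end{equation}
The sum runs over the pairs in $\xi\cap S_\ell$ with at least one point in $\Lambda_\ell$. The infimum runs over the potentials $V:\xi\cap S_\ell\to[0,1]$ equal to $0$ for $x_1\leq-\ell/2$ and to $1$ for $x_1\geq\ell/2$. The lower and upper \emph{effective conductivities} $\sigma_-(\beta)$ and $\sigma_+(\beta)$ are the $\liminf$ and the $\limsup$ of $\ell^{2-d}\sigma_\ell(\beta)$ as $\ell\to\infty$.

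For a Poisson process of density $\rho$ and the usual choice of $\nu$, Faggionato \cite{F1} showed by scaling that $c_c(\beta)=e^{-\zeta_c(\beta)}$ for large $\beta$, where
\begin{equation}\label{zc}
\zeta_c(\beta)=(\lambda_c/\rho)^{\frac1{\alpha+1+d}}\,(\beta C_0)^{\frac{\alpha+1}{\alpha+1+d}}
\end{equation}
and $\lambda_c$ is the percolation constant recalled in Section \ref{sec:P}. She later proved that $\ln\sigma_\pm(\beta)\sim-\zeta_c(\beta)$, again for Poisson processes \cite{F3}. That proof uses homogenization \cite{F2} and percolation estimates obtained with Mimun \cite{FM1,FM2} and with Hartarsky \cite{FH}. For other point processes, the bounds of \cite{FSS,FMa} give the right power of $\beta$, but their constants do not match. In \cite{F1} it is conjectured that \eqref{zc} governs all stationary ergodic processes, since the rescaled low--energy nodes converge locally to a Poisson process. The paper \cite{F3} proves this convergence and gives criteria for upper and lower bounds, leaving their application beyond the Poisson case open.

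We settle this universality problem under an optimal condition on the decay of correlations. Let $\phi(r)$ be the largest covariance between increasing events in two well separated balls of radius at least $r$ (Definition \ref{def:H}). For a stationary ergodic $\xi$ of density $\rho\in(0,\infty)$, we prove that, as $\beta\to\infty$,
\begin{equation}\label{main}
\int_1^\infty\phi(r)\frac{dr}r<\infty\quad\Longrightarrow\quad
\ln c_c(\beta)\sim\ln\sigma_\pm(\beta)\sim-\zeta_c(\beta)
\end{equation}
(Theorem \ref{thm} and Corollary \ref{cor}). Neither isotropy nor higher moments are needed, and stationarity can be replaced by a law of large numbers. The result covers stationary determinantal processes, diluted and perturbed lattices, and processes whose correlations decay as slowly as $(\ln r)^{-1-a}$, $a>0$. The Dini condition in \eqref{main} cannot be replaced by any weaker bound on $\phi$ (Theorem \ref{opt}). In particular, ergodicity alone does not suffice.

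The difficulty is that local convergence says nothing about the regions of atypical density. These occur on all scales and may act as short circuits or as walls. In Section \ref{sec:C} we construct a map of finite energy per unit volume that collapses each of them to a point. One coordinate of this map gives a test potential, and another gives a test current. The construction starts from the quadratic recursion used by Gou\'er\'e \cite{Go} for the Boolean model, and couples it to recursions for the mean and the variance of the energy. We also need a local uniqueness criterion for the Poisson model, which we derive from \cite{FH} by the sprinkling argument of Benjamini and Tassion \cite{BT}. Related work includes the Poisson limit for Cox percolation in \cite{HJC} and the study of clusters of stiff inclusions in \cite{DG}.

\section{Poisson Miller--Abrahams resistor network}\label{sec:P}

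We write $\|\cdot\|$ for the sup norm, $B_r(x)=x+[-r,r]^d$ and $B_r=B_r(0)$. Distances refer to $\|\cdot\|$ unless stated otherwise. Two lattice sites are $*$--adjacent if they are at distance $1$.

\begin{Definition}
Let $\nu_\star$ be the law with density $(\alpha+1)|u|^\alpha\big(q\mathbf 1_{[0,1]}(u)+(1-q)\mathbf 1_{[-1,0)}(u)\big)$. Let $\eta_\lambda$ be a Poisson process of density $\lambda$ with i.i.d.\ marks of law $\nu_\star$. For a marked configuration $\eta$, let $G_t(\eta)$ be the graph on $\eta$ whose edges are the pairs with
\[|x-y|+|E_x|+|E_y|+|E_x-E_y|\leq t .\]
The critical density for the percolation of $G_1(\eta_\lambda)$ is denoted by $\lambda_c$.
\end{Definition}

One has $0<\lambda_c<\infty$ \cite{F1,FM1}. We use the following two results.
\begin{itemize}
\item[(P1)] \cite[Theorem 1]{FM1}. If $\lambda<\lambda_c$, there is $c>0$ such that, for all integers $n\geq1$, the Palm probability that the origin is connected in $G_1(\eta_\lambda)$ to a point at distance at least $n$ is at most $e^{-cn}$.
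\item[(P2)] \cite[Theorem 2.4]{FH}. If $\lambda>\lambda_c$, there is $c>0$ such that, for large $n$, with probability at least $1-e^{-cn^{d-1}}$ the unique infinite cluster of $G_1(\eta_\lambda)$ contains a left--right crossing of $B_n$. This is a path in $\R\times[-n,n]^{d-1}$ with at least three vertices, going from $\{x_1<-n\}$ to $\{x_1>n\}$, whose intermediate vertices lie in $B_n$.
\end{itemize}
The first result applies because $\nu_\star$ has a bounded density and charges $(-1/2,1/2)$. The uniqueness assumed in \cite{FH} follows from the irreducibility criterion \cite[Theorem 12.1]{CL}. Indeed, points with $|E_x|\geq1/2$ are isolated and can be discarded, and any other point is adjacent to all sufficiently close points with sufficiently small mark.

\begin{Definition}
Let $M\geq2$ be an integer and $\delta\in(0,1)$. We write $\eta\in\cS_M$ if no point of $\eta$ in $B_M$ is connected in $G_1(\eta)$ to a point at distance more than $M/2$ from it.

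A point of $\eta$ is \emph{long} if it is connected in $G_1(\eta)$ to a point at distance more than $6M$ from it. We write $(\eta,\eta')\in\cU_M$ if
\begin{itemize}
\item $B_{M/2}$ contains a long point of $\eta$;
\item any two long points of $\eta$ in $B_{2M}$ are joined by a path of $G_{1+\delta}(\eta\cup\eta')$ inside $B_{4M}$;
\item $B_{4M}$ contains at most $M^{d+1}$ points of $\eta\cup\eta'$.
\end{itemize}
\end{Definition}

Both events depend only on the points in $B_{9M}$.

\begin{Lemma}\label{loc}
If $\lambda<\lambda_c$, then $\Pp(\eta_\lambda\in\cS_M)\to1$ as $M\to\infty$. If $\lambda>\lambda_c$, $\lambda'>0$, and $\eta,\eta'$ are independent copies of $\eta_\lambda,\eta_{\lambda'}$, then $\Pp((\eta,\eta')\in\cU_M)\to1$.
\end{Lemma}

\begin{proof}
The first claim follows from (P1) and Campbell's formula. For the second, let $\cC$ be the union of the infinite clusters of $G_1(\eta)$. The first and third requirements of $\cU_M$ clearly hold with high probability (w.h.p.) as $M\to\infty$. To treat the remaining one, set $r=\lceil(\ln M)^{2/3}\rceil$ and $s=\lfloor\sqrt M\rfloor$. By a \emph{shell} we mean a set $\{t\leq\|x\|\leq t+s\}$ with integer $t\in[2M,3M]$.

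\smallskip\noindent$\bullet$ \emph{Separating sets.} We claim that w.h.p.\ every shell contains a nearest--neighbour connected set $\Gamma\subset\Z^d$ with two properties. Each site of $\Gamma$ is within distance $r$ of $\cC$, and each path of $G_1(\eta)$ crossing the shell has a vertex within distance $1$ of $\Gamma$.

If $d\geq3$, (P2) gives $\Pp(B_r(z)\cap\cC=\emptyset)\leq e^{-cr^2}=o(M^{-d})$. We can then take $\Gamma=\{z\in\Z^d:\|z\|=t\}$.

If $d=2$, call $z\in\Z^2$ \emph{vacant} if $B_2(z)\cap\cC=\emptyset$. This event is decreasing in $\eta$. Let $\pi_n$ be the probability that a vacant $*$--path joins $0$ to $\{\|z\|=n\}$. By symmetry, for some $j$, a vacant $*$--path in $B_n$ joins $0$ to $(j,n)$ with probability at least $\pi_n/(8n)$. Reflect this event in the line $x_2=n$, and then reflect both events in the line $x_2=0$. By the Harris--FKG inequality \cite{LP}, with probability at least $(\pi_n/(8n))^4$ a vacant $*$--path in $[-n,n]\times\R$ joins $(0,-2n)$ to $(0,2n)$.

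As a polygonal line, such a path meets every left--right crossing of $B_{2n}$. Edges have length at most $1$, so none of these crossings lies in $\cC$. Hence (P2) gives $\pi_n\leq8ne^{-cn/2}$ for large $n$. Since $M^2\pi_s\to0$, w.h.p.\ no vacant $*$--path crosses a shell. By planar duality, each shell then contains a circuit $\Gamma$ of non--vacant sites around the origin. This proves the claim.

\smallskip\noindent$\bullet$ \emph{Bridges.} Write $\eta'$ as the union of $J=\lceil(d+1)\log_2M\rceil$ independent Poisson processes $\eta'_1,\dots,\eta'_J$ of density $\lambda'/J$. Let $x,y$ be non--isolated vertices of $G_1(\eta)$ with $\|x-y\|\leq2r+1$. Then $|E_x|,|E_y|\leq1/2$. Subdivide the segment from $x$ to $y$ by at most $Cr$ points, endpoints included, with Euclidean spacing at most $\delta/4$.

Suppose that the Euclidean ball of radius $\delta/4$ around each of these points contains a point of $\eta'_j$ with mark in $[-\delta/4,\delta/4]$. Then $x$ and $y$ are joined in $G_{1+\delta}(\eta\cup\eta'_j)$, and we say that $\eta'_j$ \emph{bridges} them. By Harris--FKG, given $\eta$, this has probability at least $(c/J)^{Cr}=M^{-o(1)}$, where $c,C$ do not depend on $M$.

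\smallskip\noindent$\bullet$ \emph{Merging.} Here we follow the idea of \cite{BT}. Fix $\eta$ that satisfies the claim above and has at most $M^{d+1}$ points in $B_{4M}$. Let $W$ be the set of points of $\eta$ in $B_{3M}$ whose cluster in $G_1(\eta)$ leaves $B_{3M}$. It contains $\cC\cap B_{3M}$ and all long points in $B_{2M}$. Partition $W$ into \emph{$j$--classes} according to connection inside $B_{4M}$ in $G_{1+\delta}(\eta\cup\eta'_1\cup\dots\cup\eta'_j)$. Put $t_j=3M-jM/J$, and let $N_j$ be the number of $j$--classes meeting $B_{t_j}$.

Condition on $\eta'_1,\dots,\eta'_j$. If at most one $j$--class meets $B_{t_{j+1}}$, then $N_{j+1}\leq1$. Otherwise let $\cK$ be one of these classes. Between the radii $t_{j+1}$ and $t_j$, choose $\lceil M^{1/3}\rceil$ shells at distance at least $s$ from each other and from both radii. Each shell is crossed by a path of $G_1(\eta)$ in $\cK$ and by one in another class. Its set $\Gamma$ therefore has a site within distance $r$ of $\cK$ and a site within distance $r$ of $W\setminus\cK$. Moreover, every site of $\Gamma$ is within distance $r$ of $W$. As $\Gamma$ is connected, there are $x\in\cK$ and $y\in W\setminus\cK$, both within distance $r$ of the shell, with $\|x-y\|\leq2r+1$.

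The pairs found in different shells are bridged by $\eta'_{j+1}$ independently. So $\cK$ merges with another $j$--class meeting $B_{t_j}$, except with probability at most $\exp(-M^{1/4})$. A union bound over $\cK$ and $j$ shows that w.h.p.\ $N_{j+1}\leq\max\{1,N_j/2\}$ for all $j<J$. Since $N_0\leq2^J$, we get $N_J\leq1$. As $t_J=2M$, the proof is complete.
\end{proof}

\section{Collapsing of defects}\label{sec:C}

Given an integer $K$, let $L_k=K^k$. A \emph{$k$--cube} is a set $Q=L_k(z+[0,1)^d)$ with $z\in\Z^d$ and $k\geq0$. Its centre is $x_Q$, and $aQ:=B_{aL_k/2}(x_Q)$. We consider a random family of cubes, of any levels, called \emph{defects}. In this section and the next, $c$ and $C$ denote positive constants depending only on $d$.

\begin{Proposition}\label{col}
There are $K\geq2$ and $\bar\gamma>0$, depending only on $d$, with the following property. Suppose that $\sum_{k\geq0}\gamma_k\leq\bar\gamma$ and that, for every $k$:
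\begin{itemize}
\item[(a)] each $k$--cube is a defect with probability at most $\gamma_k$;
\item[(b)] if $r\geq L_k$ and $\|x-x'\|\geq40dr$, then $\Cov(f,f')\leq\gamma_k$ for all increasing $[0,1]$--valued functions $f$ and $f'$ of the sets of defects contained in $B_r(x)$ and $B_r(x')$, respectively.
\end{itemize}
Then a.s.\ there is a locally Lipschitz map $\Psi:\R^d\to\R^d$ such that:
\begin{itemize}
\item[(C1)] $\Psi$ is constant on $3Q$ for every defect $Q$;
\item[(C2)] $\|\Psi(x)-x\|=o(\|x\|)$ as $\|x\|\to\infty$;
\item[(C3)] $\sum_{z\in\Z^d\cap B_R}w_z^2\leq CR^d$ for all large $R$, where $w_z$ is the Lipschitz constant of $\Psi$ on $z+[0,1]^d$.
\end{itemize}
\end{Proposition}

\begin{proof}
Two $k$--cubes are \emph{far} if their centres are at distance more than $120dL_k$. Put $H=120d+3$ and take $K\geq10H$.

\smallskip\noindent$\bullet$ \emph{Bad cubes.} We define recursively the bad cubes and numbers $X(Q)$, which will bound the energy of the map. For a $0$--cube we set $X(Q)=1$, and we call $Q$ bad if it is a defect. Once level $k$ is defined, for a $k$--cube $Q$ we set
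\[Z(Q)=\chi(Q)\min\{X(Q),3\}.\]
Here $\chi(Q)=9$ if some bad $k$--cube, possibly $Q$ itself, has its centre within distance $(2H+2)L_k$ of $x_Q$, and $\chi(Q)=1$ otherwise. For a $(k+1)$--cube $P$ we set
\[X(P)=K^{-d}\sum_{k\text{--cubes }Q\subset P}Z(Q).\]
We call $P$ bad if it is a defect, or $X(P)>3$, or $3P$ contains two far bad $k$--cubes.

All these variables are increasing in the set of defects, and $1\leq X,Z\leq27$. By induction, $X(Q)$ and the event that $Q$ is bad depend only on the defects contained in $5Q$. Hence $Z(Q)$ depends only on those contained in $B_{(2H+5)L_k}(x_Q)$.

\smallskip\noindent$\bullet$ \emph{Bad cubes are rare.} Let $p_k$, $m_k$ and $v_k$ be the suprema over $k$--cubes of $\Pp(Q\text{ is bad})$, $\E X(Q)$ and $\Var X(Q)$. In the following estimates $C$ does not depend on $K$. We have $Z(Q)=X(Q)$ unless $\chi(Q)=9$, an event of probability at most $Cp_k$. Thus $\E Z(Q)\leq m_k+Cp_k$ and $\Var Z(Q)\leq2v_k+Cp_k$. By (b), for each $Q$ we have $\Cov(Z(Q),Z(Q'))\leq27^2\gamma_k$ for all but $C$ cubes $Q'$. Therefore
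\[m_{k+1}\leq m_k+Cp_k,\qquad v_{k+1}\leq CK^{-d}(v_k+p_k)+C\gamma_k .\]
If $m_{k+1}\leq2$, then (a), Chebyshev's inequality and (b) give
\[p_{k+1}\leq\gamma_{k+1}+v_{k+1}+(3K)^{2d}(p_k^2+\gamma_k).\]
Now fix $K$ so large that $2CK^{-d}\leq1/4$, and put $s_k=p_k+v_k$. For some $A=A(d)\geq1$ we obtain, whenever $m_{k+1}\leq2$,
\[s_{k+1}\leq s_k/4+A(s_k^2+\gamma_k+\gamma_{k+1}).\]

Choose $\bar\gamma$ with $6AC\bar\gamma\leq1$ and $6A^2\bar\gamma\leq1/4$. We show by induction that $s_0+\dots+s_k\leq6A\bar\gamma$. Initially $s_0\leq\bar\gamma$ and $m_0=1$. If the bound holds for $k$, then for all $j\leq k$ we have $m_{j+1}\leq2$ and $s_{j+1}\leq s_j/2+A(\gamma_j+\gamma_{j+1})$. Summing over $j$ gives
\[s_0+\dots+s_{k+1}\leq\bar\gamma+3A\bar\gamma+2A\bar\gamma\leq6A\bar\gamma .\]
Thus $\sum_kp_k<\infty$. By the Borel--Cantelli lemma, a.s.\ for every $j\geq1$
\begin{equation}\label{BC}
\text{no bad $k$--cube meets $B_{L_{k+j}}$, for all large $k$.}
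\end{equation}
The rest of the proof is deterministic.

\smallskip\noindent$\bullet$ \emph{The map.} Call a bad $k$--cube $Q$ \emph{lonely} if the $(k+1)$--cube containing it is not bad. In that case no bad $k$--cube with centre within distance $L_{k+1}$ of $x_Q$ is far from $Q$. Choose a maximal family of pairwise far lonely $k$--cubes. Their centres are more than $L_{k+1}$ apart, so the corresponding boxes $B_{2HL_k}(x_Q)$ are disjoint. On each such box put
\[\Phi_k(x)=x_Q+\Big(\frac{\|x-x_Q\|}{HL_k}-1\Big)_+(x-x_Q),\]
and put $\Phi_k(x)=x$ elsewhere. The map $\Phi_k$ is $3$--Lipschitz and moves points by at most $2HL_k$. It is constant on $B_{HL_k}(x_Q)$ for each chosen $Q$. By maximality, it is constant on $5Q$ for every lonely $k$--cube $Q$.

Let $\Psi_0$ be the identity and $\Psi_{k+1}=\Phi_k\circ\Psi_k$. Then
\begin{equation}\label{disp}
\|\Psi_k(x)-x\|\leq2H(L_0+\dots+L_{k-1})\leq L_k .
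\end{equation}
It follows that $\Psi_{k+1}=\Psi_k$ on the closure of every $k$--cube with $\chi(Q)=1$. By \eqref{BC}, the limit $\Psi=\lim_k\Psi_k$ exists and, for each $j$,
\begin{equation}\label{stab}
\Psi=\Psi_k\text{ on }B_{L_{k+j}}\quad\text{for all large }k.
\end{equation}
Since $j$ is arbitrary, \eqref{disp} and \eqref{stab} give (C2).

If $Q$ is a lonely $k$--cube, then $\Psi_k(3Q)\subset5Q$. Thus $\Psi_{k+1}$, and hence $\Psi$, is constant on $3Q$. By \eqref{BC}, every bad cube is contained in a lonely one. So $\Psi$ is constant on $3Q$ for every bad cube $Q$, which implies (C1).

\smallskip\noindent$\bullet$ \emph{The energy.} Put $w_{z,k}=0$ if $z$ lies in a bad cube of level less than $k$. Otherwise let $w_{z,k}$ be the Lipschitz constant of $\Psi_k$ on $z+[0,1]^d$. We claim that the average of $w_{z,k}^2$ over the lattice sites of a $k$--cube $Q$ is at most $X(Q)$. This holds for $k=0$. Assume it for $k$. If $Q$ is bad, then $w_{z,k+1}=0$ on $Q$. If not, then $X(Q)\leq3$ and $w_{z,k+1}^2\leq\chi(Q)w_{z,k}^2$ on $Q$. In both cases the average of $w_{z,k+1}^2$ over $Q$ is at most $Z(Q)$, which proves the claim for $k+1$.

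For large $k$, \eqref{stab} and the constancy of $\Psi$ on bad cubes give $w_z\leq w_{z,k}$ on $[-L_k,L_k)^d$. The sum of $w_z^2$ over this box is therefore at most $27(2L_k)^d$. This gives (C3).
\end{proof}

\section{Correlated Miller--Abrahams resistor network}\label{sec:M}

A function of a point configuration is \emph{increasing} if it does not decrease when points are added. We write $\xi(A)$ for the number of points of $\xi$ in $A$.

\begin{Definition}\label{def:H}
Let $\phi(r)$ be the supremum of $\Cov(f(\xi),g(\xi))$ over all measurable increasing $[0,1]$--valued $f,g$ that depend, respectively, on the points in two Euclidean balls of a common radius $s\geq r$ whose centres are at Euclidean distance at least $3s$.

Given $\rho\in(0,\infty)$, let $\vartheta(r)$ be the supremum of $\E|s^{-d}\xi(A)-\rho|$ over all $s\geq r$ and all isometric copies $A$ of $[0,s)^d$. We consider the conditions
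\[\text{\rm(H1)}\quad\lim_{r\to\infty}\vartheta(r)=0,\qquad\qquad
\text{\rm(H2)}\quad\int_1^\infty\phi(r)\,\frac{dr}r<\infty .\]
\end{Definition}

\begin{Theorem}\label{thm}
Let $\xi$ be a simple point process on $\R^d$, $d\geq2$, not necessarily stationary. Assume {\rm(H1)}, {\rm(H2)} and \eqref{nu}, and let $\zeta_c=\zeta_c(\beta)$ be given by \eqref{zc}. For every $\eps\in(0,1)$ there is $\beta_0$, depending only on $\eps,d,\rho,\nu,\vartheta,\phi$, such that for each $\beta\geq\beta_0$ the following holds a.s.:
\begin{itemize}
\item[(i)] $\cG_{(1-\eps)\zeta_c,\beta}$ does not percolate, and $\sigma_+(\beta)\leq e^{-(1-\eps)\zeta_c}$;
\item[(ii)] $\cG_{(1+\eps)\zeta_c,\beta}$ percolates, and $\sigma_-(\beta)\geq e^{-(1+\eps)\zeta_c}$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $\delta=\eps/5$. Put $\theta=1-\delta$ for (i) and $\theta=1+\delta$ for (ii), and set
\[\zeta=\theta\zeta_c,\qquad\rho'=\rho/\theta,\qquad
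\mu=\rho'\zeta^d\Big(\frac{\zeta}{\beta C_0}\Big)^{\alpha+1}=\theta^{\alpha+d}\lambda_c .\]
As $\beta\to\infty$ we have $\zeta\to\infty$ and $\zeta/\beta\to0$. In case (i), $\mu<\lambda_c$. In case (ii) we write $\mu=\lambda+\lambda'$ with $\lambda>\lambda_c$ and $\lambda'>0$.

\smallskip\noindent$\bullet$ \emph{A reference configuration independent of $\xi$.} Fix $h>0$ such that $1/h$ is an integer and $2h\sqrt d\leq\delta$. Partition $\R^d$ into the \emph{cells} $h\zeta(z+[0,1)^d)$, $z\in\Z^d$, and put $n=\lfloor\rho'(h\zeta)^d\rfloor$. For each cell $\Delta$ and each $i\geq1$, take $E_{\Delta,i}$ with law $\nu$ and $Y_{\Delta,i}$ uniform in $\Delta$. All these variables are independent of each other and of $\xi$. We realize the marks by giving $E_{\Delta,i}$ to the $i$--th point of $\xi\cap\Delta$ in lexicographic order. Define
\[\hat\eta=\big\{(Y_{\Delta,i}/\zeta,\ \beta E_{\Delta,i}/\zeta):\ \Delta\text{ a cell},\ i\leq n,\ |E_{\Delta,i}|\leq\zeta/\beta\big\}.\]
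A point $x\in\xi$ and a point $\hat x\in\hat\eta$ with the same index $(\Delta,i)$ are called \emph{twins}. They satisfy $|x/\zeta-\hat x|\leq\delta/2$. In case (ii) we split $\hat\eta$ into a pair of configurations by independent coins with probabilities $\lambda/\mu$ and $\lambda'/\mu$.

By \eqref{nu}, the number of points of $\hat\eta$ coming from one cell converges in law to a Poisson variable of mean $\mu h^d$, and the law of their marks converges weakly to $\nu_\star$. On a fixed box we can thus couple $\hat\eta$ with $\eta_\mu$ so that, with probability tending to one, positions and coins agree and marks are arbitrarily close. For $\eta_\mu$, a.s.\ no pair satisfies the edge condition of $G_1$ or $G_{1+\delta}$ with equality. Hence, for fixed $M$, the probability of any given translate of $\cS_M$ or $\cU_M$ converges to its Poisson value as $\beta\to\infty$. Note also that the law of $\hat\eta$ is $\Z^d$--invariant.

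\smallskip\noindent$\bullet$ \emph{The defects.} By Lemma \ref{loc}, we can fix $M$ such that the Poisson probability of $\cS_M$ in case (i), or of $\cU_M$ in case (ii), exceeds $1-\bar\gamma/2$. We write $\bar x=x/(M\zeta)$, and use a bar in the same way for sets. A cell $\Delta$ is \emph{near} a $0$--cube $Q$ if $\bar\Delta$ meets $B_9(x_Q)$.

In case (i), a $0$--cube $Q$ is a defect if some cell near $Q$ contains more than $n$ points of $\xi$, or if $\hat\eta-Mx_Q\notin\cS_M$. A $k$--cube $Q$ with $k\geq1$ is a defect if $\bar\xi(Q)>(\zeta L_k)^{d+1}$.

In case (ii), a $0$--cube $Q$ is a defect if some cell near $Q$ contains fewer than $n$ points of $\xi$, or if the pair obtained from $\hat\eta-Mx_Q$ is not in $\cU_M$. There are no other defects.

We check the assumptions of Proposition \ref{col}. The number of cells near $Q$ does not depend on $\beta$, and each violates the required count with probability at most $\vartheta(h\zeta)/|\rho'-\rho|$. So a $0$--cube is a defect with probability at most $\bar\gamma/2+o(1)$, uniformly in the cube. For large $\beta$ and $k\geq1$, Markov's inequality bounds the probability that a $k$--cube is a defect by $2\rho M^d/(\zeta L_k)$.

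Let $f,f'$ be as in (b). They depend only on the cells $\Delta$ with $\bar\Delta\subset B_{11r}(x)$ and $\bar\Delta\subset B_{11r}(x')$, respectively. They are therefore independent given $\xi$. The functions $\E[f|\xi]$ and $\E[f'|\xi]$ are both increasing in case (i) and both decreasing in case (ii). Since $40d\geq33\sqrt d$,
\[\Cov(f,f')=\Cov\big(\E[f|\xi],\E[f'|\xi]\big)\leq\phi(\zeta L_k).\]
As $\phi$ is nonincreasing, (H2) gives
\[\sum_{k\geq0}\phi(\zeta L_k)\leq\frac1{\ln K}\int_{\zeta/K}^\infty\phi(r)\frac{dr}r\longrightarrow0 .\]
Proposition \ref{col} therefore applies for large $\beta$. Let $\Psi=(\Psi^{(1)},\dots,\Psi^{(d)})$ be the map it provides. From now on $R=\ell/(M\zeta)$, and $\ell\to\infty$ with $\beta$ fixed.

\smallskip\noindent$\bullet$ \emph{Case (i): no percolation.} Let $\zeta_1=(1-\delta)\zeta\geq(1-\eps)\zeta_c$, and consider the clusters of $\cG_{\zeta_1,\beta}$. Suppose that $x\in\xi$ and that $\bar x$ lies in a $0$--cube $Q$ which is not a defect. We claim that $\|\bar y-\bar x\|\leq1$ for every $y$ in the cluster of $x$. Otherwise, stop a path from $x$ at the first vertex violating this bound. Its vertices lie in cells near $Q$ and have marks in $[-\zeta/\beta,\zeta/\beta]$, so they all have twins. The twins form a path of $G_1(\hat\eta)$ that starts in $B_M(Mx_Q)$ and covers a distance greater than $M-\delta>M/2$. This contradicts $\hat\eta-Mx_Q\in\cS_M$.

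Call a cluster \emph{large} if its image under $x\mapsto\bar x$ has diameter greater than $2$. By the claim, this image is covered by defective $0$--cubes. Adjacent vertices satisfy $\|\bar x-\bar y\|\leq1$, so $\Psi$ is constant on the image by (C1). By (C2) the cluster is bounded. Hence $\cG_{\zeta_1,\beta}$ does not percolate.

\smallskip\noindent$\bullet$ \emph{Case (i): a test potential.} If the cluster of $x$ is large, put $x^*=\bar x$. Otherwise put $x^*=\bar y$, where $y$ is a fixed representative of the cluster. Then $\|x^*-\bar x\|\leq2$, and $u(x):=\Psi^{(1)}(x^*)$ is constant on clusters. Let $V$ be the truncation of $1/2+2u/R$ to $[0,1]$. By (C2), $V$ is admissible in \eqref{dir} for large $\ell$.

Consider $x,y$ with $u(x)\neq u(y)$. Let $\bar x\in z+[0,1)^d$ and $\bar y\in z'+[0,1)^d$ with $z,z'\in\Z^d$, and put $t=\|z-z'\|$. We need three bounds.

First, $c_{x,y}\leq\min\{e^{-\zeta_1},e^{-|x-y|}\}$. If $\delta M\zeta\geq1$, it follows that
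\[c_{x,y}\leq e^{-(1-\delta)\zeta_1}e^{-\delta|x-y|}\leq e^{-(1-\delta)\zeta_1}e^{1-t}.\]

Second, $x^*$ and $y^*$ both lie in $B_{t+3}(z)\cap B_{t+3}(z')$, and $\|x^*-y^*\|\leq t+5$. Hence
\[(u(x)-u(y))^2\leq(t+5)^2\sum_{a\in\Z^d\cap B_{t+3}(z)}w_a^2 .\]

Third, let $k\geq1$ be minimal with $L_k\geq t+3$. The $k$--cubes containing $z$ and $z'$ are not defects, since otherwise (C1) would give $u(x)=u(y)$. So each of the two $0$--cubes contains at most $(K\zeta(t+3))^{d+1}$ points of $\bar\xi$.

We may assume that $x\in\Lambda_\ell$, so that $z\in B_R$. Summing over $z,z'$ and using (C3), we get for large $\ell$
\begin{align*}
\sigma_\ell(\beta)&\leq C\zeta^{2d+2}e^{-(1-\delta)\zeta_1}R^{-2}\sum_{t\geq0}(t+5)^Ce^{-t}\sum_{a\in\Z^d\cap B_{R+t+3}}w_a^2\\
&\leq C\zeta^{2d+2}e^{-(1-\delta)^3\zeta_c}R^{d-2}.
\end{align*}
Since $R\leq\ell$ and $(1-\delta)^3>1-\eps$, this proves (i) for large $\beta$.

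\smallskip\noindent$\bullet$ \emph{Case (ii): percolation.} Let $\zeta_2=(1+2\delta)\zeta\leq(1+4\delta)\zeta_c$. Call $z\in\Z^d$ \emph{good} if $Q=z+[0,1)^d$ is not a defect. In that case every point of $\hat\eta$ in $B_{9M}(Mx_Q)$ has a twin. Choose a long point of the first configuration of the pair in $B_{M/2}(Mx_Q)$, and let $x(z)\in\xi$ be its twin. If $z,z'$ are good nearest neighbours, then $\cU_M$ provides a path between the two chosen long points. Passing to twins, we obtain:
\begin{itemize}
\item[$(*)$] $x(z)$ and $x(z')$ are joined in $\cG_{\zeta_2,\beta}$ by a self--avoiding path with at most $M^{d+1}$ vertices, each of which satisfies $\bar x\in B_5(z)$.
\end{itemize}

Suppose that the good sites of $\Z^2\times\{0\}^{d-2}$ have no infinite cluster. By planar duality, every finite box in this plane is then surrounded by a $*$--circuit of sites that are not good. By (C1), $\Psi$ is constant on each such circuit. But these circuits meet both halves of the first coordinate axis arbitrarily far from the origin, contradicting (C2). So the good sites percolate, and by $(*)$ so does $\cG_{\zeta_2,\beta}$.

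\smallskip\noindent$\bullet$ \emph{Case (ii): a test current.} We use $\Psi^{(2)}$ as a stream function, as in classical planar duality. Let $\psi$ be its truncation to $[-R/8,R/8]$. By (C2), for large $\ell$ we have $\psi=\pm R/8$ on $B_{2R}\cap\{\pm x_2\geq R/5\}$. For $b\in\Z^{d-2}$ with $\|b\|\leq R/4$, consider the rectangle
\[T_b=\{z\in\Z^2\times\{b\}:\ |z_1|\leq R,\ |z_2|\leq R/4\}.\]
When $d=2$ there is just one rectangle. To each site $z$ attach the square $z+[0,1]^2\times\{0\}^{d-2}$. For neighbours $z,z'$ in the same plane, let $I(z,z')$ be the increment of $\psi$ along the common side of their squares, oriented counterclockwise around the square of $z$.

Then $I$ is antisymmetric and divergence free, and $|I(z,z')|\leq w_z$. By (C1), $I(z,z')=0$ unless both sites are good. No current crosses the top or the bottom of $T_b$, and the total current between consecutive columns telescopes to $R/4$.

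Let $V$ be admissible in \eqref{dir}. For large $\ell$, the paths $(*)$ associated with $T_b$ lie in $S_\ell$. Put $v(z)=V(x(z))$ for good $z\in T_b$, and $v(z)=\mathbf 1(z_1>0)$ for the other sites. Then $v=0$ on the leftmost column and $v=1$ on the rightmost one. Summation by parts gives
\[\sum_{\{z,z'\}\subset T_b}I(z,z')\,(v(z')-v(z))=R/4,\]
where the sum is over nearest neighbours. We sum over $b$ and apply the Cauchy--Schwarz inequality and (C3):
\[cR^{2d-2}\leq CR^d\sum_b\ \sum_{\{z,z'\}\subset T_b\text{ good}}(v(z')-v(z))^2 .\]

Now apply Cauchy--Schwarz along each path $(*)$. Its edges have conductance at least $e^{-\zeta_2}$, and each edge belongs to at most $C$ paths. If $\ell>\zeta_2$, an edge with no endpoint in $\Lambda_\ell$ has both endpoints on the same side of $\Lambda_\ell$ and contributes zero. The last double sum is therefore at most $CM^{d+1}e^{\zeta_2}$ times the energy of $V$ in \eqref{dir}. We conclude that
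\[\sigma_-(\beta)\geq cM^{-d-1}(M\zeta)^{2-d}e^{-(1+4\delta)\zeta_c}.\]
Since $4\delta<\eps$, this proves (ii) for large $\beta$. All conditions imposed on $\beta$ involve only the data listed in the statement.
\end{proof}

Mott's random walk jumps from $x$ to $y$ at rate $c_{x,y}$. Let $\xi$ be stationary and ergodic with $\E[\xi([0,1]^d)^2]<\infty$, and let $D(\beta)$ be the effective diffusion matrix of the walk, normalized as in \cite{F2,F3}. By \cite[Corollary 2.7]{F2} (see also \cite[Section 4]{F3}), if the first coordinate vector is an eigenvector of $D(\beta)$, then a.s.
\begin{equation}\label{hom}
\sigma_-(\beta)=\sigma_+(\beta)=\rho\,D(\beta)_{1,1}.
\end{equation}

\begin{Corollary}\label{cor}
Let $\xi$ be stationary and ergodic with density $\rho\in(0,\infty)$, and assume {\rm(H2)} and \eqref{nu}. Then, for each large $\beta$, each of $c_c(\beta)$, $\sigma_-(\beta)$ and $\sigma_+(\beta)$ is a.s.\ equal to
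\[\exp\Big\{-(1+o(1))\,(\lambda_c/\rho)^{\frac1{\alpha+1+d}}(\beta C_0)^{\frac{\alpha+1}{\alpha+1+d}}\Big\},\]
where $|o(1)|$ is bounded by a deterministic function vanishing as $\beta\to\infty$. If moreover $\E[\xi([0,1]^d)^2]<\infty$, the same holds for every eigenvalue of $D(\beta)$.
\end{Corollary}

\begin{proof}
The $L^1$ ergodic theorem gives the convergence in (H1) for cubes parallel to the axes. A cube of any orientation is a union of such cubes of a fixed large side, up to a boundary layer of vanishing relative volume. Hence (H1) holds and Theorem \ref{thm} applies. Rotating $\xi$ changes neither $\vartheta$ nor $\phi$, and so does not change $\beta_0$. For each $\beta\geq\beta_0$ we may thus rotate any eigenvector of $D(\beta)$ onto the first axis and use \eqref{hom}.
\end{proof}

\section{Optimality of the Dini condition}

In this section balls and distances are Euclidean.

\begin{Theorem}\label{opt}
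Let $f:[1,\infty)\to(0,1]$ be nonincreasing with $\int_1^\infty f(r)\,dr/r=\infty$. There is a stationary, isotropic, ergodic process $\xi$ of positive density, contained in a Poisson process, such that $\phi\leq f$ on $[1,\infty)$ and, for every $\beta>0$, a.s.
\[c_c(\beta)=\sigma_+(\beta)=0 .\]
\end{Theorem}

\begin{proof}
For $k\geq1$ put $a_k=af(4^{k+1})$, where $a>0$ is small. Then $\sum_ka_k=\infty$. Take independent Poisson processes $\xi_0$ of density $1$ and $\Pi_k$ of density $a_k4^{-kd}$. Let $\xi$ be obtained from $\xi_0$ by deleting all points in the shells
\[\{x:\ 4^k\leq|x-p|\leq4^k+2^k\},\qquad p\in\Pi_k,\ k\geq1 .\]
This process is stationary and isotropic. It is ergodic, being a factor of independent Poisson processes.

\smallskip\noindent$\bullet$ \emph{Correlations.} The expected number of level--$k$ shells meeting a ball of radius $s\leq4^{k+1}$ is at most $Ca_k(s4^{-k}+2^{-k})$. Taking $s=0$ and summing over $k$ shows that $\xi$ has positive density.

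Now take two balls of radius $s\geq r\geq1$ with centres at least $3s$ apart. A level--$k$ shell can meet both only if $4^{k+1}\geq s$, in which case $a_k\leq af(r)$. So some shell meets both balls with probability at most $Caf(r)$. If such shells are ignored, the configurations in the two balls become independent. Any two $[0,1]$--valued functions of the original configurations thus have covariance at most $3Caf(r)$ in absolute value. For small $a$ this gives $\phi\leq f$.

\smallskip\noindent$\bullet$ \emph{No percolation.} The events that $\Pi_k$ has a point within distance $4^k/2$ of the origin are independent, with probabilities $1-e^{-ca_k}$. Infinitely many of them occur a.s. Every node is then enclosed by empty shells of arbitrarily large thickness. Hence no graph $\cG_{\zeta,\beta}$ percolates.

\smallskip\noindent$\bullet$ \emph{No conduction.} Fix $1\leq k_0\leq k_1$ and consider the open balls of radius $4^k$ centred at the points of $\Pi_k$, $k_0\leq k\leq k_1$. Order them so that larger balls come first. For $x\in\xi$, let $F(x)$ be the first coordinate of the centre of the first ball containing $x$. If $x$ is not covered by these balls, let $F(x)=x_1$.

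Suppose that $F(x)\neq F(y)$ and that at least one of $x,y$ is covered. The first ball containing one of them, of level $k$ say, does not contain the other. Its empty shell therefore separates them, so $|x-y|\geq2^k$ and
\[|F(x)-F(y)|\leq|x-y|+2\cdot4^k\leq3|x-y|^2 .\]
Consequently, for all $x,y\in\xi$,
\[c_{x,y}(F(x)-F(y))^2\leq Ce^{-|x-y|/2}\big[\mathbf 1(|x-y|\geq2^{k_0})+\mathbf 1(x\text{ is not covered})\big].\]
For large $\ell$, the truncation of $1/2+2F/\ell$ to $[0,1]$ is admissible in \eqref{dir}. We sum the last bound over $x\in\xi_0\cap\Lambda_\ell$ and $y\in\xi_0\setminus\{x\}$. The ergodic theorem and the Mecke formula \cite{LP} give a.s.
\[\sigma_+(\beta)\leq C\int_{|y|\geq2^{k_0}}e^{-|y|/2}\,dy+C\exp\Big\{-c\sum_{k=k_0}^{k_1}a_k\Big\}.\]
Letting $k_1\to\infty$ and then $k_0\to\infty$ completes the proof.
\end{proof}

\section{Final remarks}

Condition (H2) restricts only positive correlations, so $\phi\equiv0$ for every negatively associated process. Corollary \ref{cor} therefore applies to stationary determinantal processes with Hermitian kernel \cite{Gh,Ly}, with no assumption on the decay of the kernel. It also applies to stationary processes with finite range of dependence, such as the Mat\'ern hard--core processes, and more generally whenever $\phi(r)=O((\ln r)^{-1-a})$ for some $a>0$.

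In a doped crystal, the impurities occupy a random subset of a lattice. Suppose that the sites are kept independently with a fixed positive probability, and possibly displaced by i.i.d.\ vectors with an arbitrary atomless law. The resulting process is a union of independent processes with at most one point each, so it is negatively associated. Its count in a cube of side $s$ has mean $\rho s^d+O(s^{d-1})$ and variance at most its mean. Thus (H1) and (H2) hold, and Theorem \ref{thm} applies.

Theorem \ref{opt} shows that (H2) is optimal among bounds on $\phi$. It does not say that every process violating (H2) violates Mott's law. Finally, our results concern the leading term of the exponent. They give neither a rate for the $o(1)$ in Corollary \ref{cor} nor the pre--exponential factor of the conductivity.

\end{document}
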